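# A short proof of the law of large numbers for the longest common subsequence of two Mallows permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke Jin proved that the longest common subsequence of two independent Mallows permutations has length $(2\bar J+o(1))\sqrt n$ in probability when $n(1-q_n)$ and $n(1-q_n')$ have finite limits. Here $\bar J$ is given by a variational problem. We give a short proof of the full theorem. We encode both permutations by one system of $n$ points in the unit cube. Rejection sampling shows that, with high probability, this system contains an i.i.d. sample of size $(1-\varepsilon)n$ and is contained in one of size $(1+\varepsilon)n$. The theorem follows by monotonicity. Apart from textbook probability, the only result used without proof is the $2\sqrt n$ law for the longest increasing subsequence of a uniform permutation.

## 1. Introduction

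For $q>0$, the Mallows measure $\mu_{n,q}$ gives a permutation $\pi\in S_n$ probability proportional to $q^{\operatorname{inv}(\pi)}$, where $\operatorname{inv}(\pi)$ is the number of inversions. Let $\operatorname{LCS}(\pi,\tau)$ be the length of a longest common subsequence of the words $\pi(1)\cdots\pi(n)$ and $\tau(1)\cdots\tau(n)$.

On $[0,1]^2$ put $u_0=1$ and, for $\beta\ne0$,
$$
u_\beta(t,x)=\frac{(\beta/2)\sinh(\beta/2)}{\bigl(e^{\beta/4}\cosh(\beta(t-x)/2)-e^{-\beta/4}\cosh(\beta(t+x-1)/2)\bigr)^2}. \tag{1}
$$
This function is symmetric in $t$ and $x$. Let $\Phi$ be the set of nondecreasing $C^1$ functions $\phi:[0,1]\to[0,1]$ with $\phi(0)=0$ and $\phi(1)=1$. For a continuous density $\rho$ on $[0,1]^2$, put
$$
J(\phi)=\int_0^1\sqrt{\phi'(x)\,\rho(x,\phi(x))}\,dx,\qquad \bar J(\rho)=\sup_{\phi\in\Phi}J(\phi).
$$

**Theorem 1** (Jin [6]). *Suppose that $n(1-q_n)\to\beta$ and $n(1-q_n')\to\gamma$, where $\beta,\gamma\in\mathbb R$. Let $\pi\sim\mu_{n,q_n}$ and $\tau\sim\mu_{n,q_n'}$ be independent. Then*
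$$
\frac{\operatorname{LCS}(\pi,\tau)}{\sqrt n}\longrightarrow 2\bar J(\rho)\quad\text{in probability},\qquad\text{where}\quad \rho(x,y)=\int_0^1u_\beta(x,t)\,u_\gamma(t,y)\,dt .
$$

### Previous results

A *chain* is a set of points in the plane that can be listed so that both coordinates strictly increase. Write $L(A)$ for the size of a largest chain in a finite set $A$. The theorem of Logan–Shepp [9] and Vershik–Kerov [13] says that $L(A)/\sqrt n\to2$ in probability when $A$ consists of $n$ independent uniform points in a rectangle. Deuschel and Zeitouni extended it to other densities.

**Theorem 2** (Deuschel–Zeitouni [4]). *Let $\rho$ be a strictly positive $C^1$ probability density on $[0,1]^2$, and let $Z_1,Z_2,\dots$ be i.i.d. with density $\rho$. Then $L(\{Z_1,\dots,Z_n\})/\sqrt n\to2\bar J(\rho)$ in probability.*

For completeness, the appendix derives Theorem 2 from the uniform case.

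Starr [11] showed that $u_\beta$ is the limiting density of the graph of a Mallows permutation; see [3, 12] for other proofs and refinements. Mueller and Starr [10] proved the law of large numbers for its longest increasing subsequence. They bound the Mallows point process from above and below by *uniform* samples, losing a factor $e^{|\beta|}$ in the number of points. To remove this loss they pass to small boxes, where the model is again Mallows, with a small effective $\beta$.

For two permutations, the restriction to a box is no longer of the same form. Jin's proof [6], the only proof of Theorem 1 that we know of, overcomes this with four ingredients:

- couplings built from the weak Bruhat order;
- an extension of the Mueller–Starr bounds to arbitrary sets of indices;
- a block decomposition of the two permutations;
- a limit theorem for their joint empirical measure, proved in the separate paper [7].

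It then repeats the Deuschel–Zeitouni argument for the dependent points. Other ranges of the parameters are treated in [1].

### What is new

The contribution of this note is a proof of Theorem 1 that needs none of these four ingredients and never restricts a Mallows permutation to a box. We compare the points with samples from the *limiting* density, in place of the uniform one. The loss is then only $1+o(1)$, so a single global comparison suffices. All real $\beta$ and $\gamma$ are handled together.

Section 2 gives a general criterion for such a comparison: the conditional density of each point, given all the others, should be close to a fixed density. Section 3 checks the criterion. This needs only the limit shape of each permutation separately, which we obtain from a linear recursion.

The particle model of Section 3 is the two-permutation version of the one in [10, 11], and the coupling sharpens that of [10, Section 4]. Comparing point processes through conditional densities is a classical idea [5], and similar sandwiches are familiar for random graphs [8]. Borga and Dubach [2] recently treated Luce permutations by coupling them with an i.i.d. sample and applying [4]. They use a representation of that model by independent exponential variables.

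**Conventions.** We write $\|\cdot\|$ for the $L^\infty$ norm, and we ignore null events such as ties between coordinates. "With high probability" means with probability tending to $1$ as $n\to\infty$.

## 2. A sandwich lemma

**Lemma 3.** *Let $w$ be a positive probability density on a cube. For each $n$, let $P_1,\dots,P_n$ be random points of the cube with a positive joint density. Let $g_i$ be the conditional density of $P_i$ given $(P_j)_{j\ne i}$, and suppose that*
$$
\mathbb E\Delta_n\to0,\qquad\text{where}\quad\Delta_n=\max_{i\le n}\|g_i/w-1\|. \tag{2}
$$
*Fix $\varepsilon\in(0,1)$. Then $(P_i)_{i\le n}$ can be coupled with two sequences $(V_j)$ and $(W_j)$, each i.i.d. with density $w$, so that with high probability*
$$
\{V_j:j\le(1-\varepsilon)n\}\ \subseteq\ \{P_1,\dots,P_n\}\ \subseteq\ \{W_j:j\le(1+\varepsilon)n\}. \tag{3}
$$

*Proof.* Choose $\delta\in(0,1)$ so small that $p=(1-\delta)/(1+\delta)$ exceeds $1/(1+\varepsilon)$. Then also $p>1-\varepsilon$.

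Let $f_i$ be the conditional density of $P_i$ given only $P_1,\dots,P_{i-1}$. Call step $i$ *good* if $\|f_i/w-1\|\le\delta$. Integrating out the later points gives $f_i(z)=\mathbb E[g_i(z)\mid P_1,\dots,P_{i-1}]$, so
$$
\|f_i/w-1\|\le\mathbb E[\Delta_n\mid P_1,\dots,P_{i-1}].
$$
The right side is a nonnegative martingale in $i$. By Doob's maximal inequality, all $n$ steps are good with probability at least $1-\mathbb E\Delta_n/\delta$, which tends to $1$.

We now generate $P_1,\dots,P_n$ in order by rejection sampling. Take i.i.d. pairs $(W_j,U_j)$, $j\ge1$, where $W_j$ has density $w$ and $U_j$ is independent of $W_j$ and uniform on $[0,1+\delta]$. Suppose that $P_1,\dots,P_{i-1}$ have been generated, so that $f_i$ is known.

- If step $i$ is good, read the unread pairs in order until one satisfies $U_j\le f_i(W_j)/w(W_j)$. Accept that pair and set $P_i=W_j$.
- Otherwise, draw $P_i$ from $f_i$ using independent randomness.

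The unread pairs are always i.i.d. and independent of the past. At a good step $f_i/w\le1+\delta$, so the accepted point has density proportional to $w\cdot(f_i/w)=f_i$. Hence $(P_1,\dots,P_n)$ has the required joint law.

Call a pair *sure* if $U_j\le1-\delta$, which has probability $p$. Let $V_1,V_2,\dots$ be the points $W_j$ of the sure pairs, in order. They are i.i.d. with density $w$, because $(U_j)$ is independent of $(W_j)$.

Suppose that all steps are good. Then every sure pair that is read is accepted. At least $n$ pairs are read, so all sure pairs among the first $n$ are accepted. The procedure stops at the $n$th acceptance, so it reads nothing beyond the $n$th sure pair. By the law of large numbers, with high probability there are at least $(1-\varepsilon)n$ sure pairs among the first $n$, and at least $n$ among the first $\lfloor(1+\varepsilon)n\rfloor$. This gives both inclusions in (3). ∎

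## 3. Two Mallows permutations as one particle system

Write $q=q_n$ and $r=q_n'$. The hypothesis of Theorem 1 gives $n\log q\to-\beta$ and $n\log r\to-\gamma$.

For $\mathbf t,\mathbf x\in[0,1]^n$, let $\operatorname{inv}(\mathbf t,\mathbf x)$ be the number of pairs $i<j$ with $(t_i-t_j)(x_i-x_j)<0$. Let the *particles* $P_i=(T_i,X_i,Y_i)\in[0,1]^3$, $1\le i\le n$, have joint density proportional to
$$
q^{\operatorname{inv}(\mathbf t,\mathbf x)}\,r^{\operatorname{inv}(\mathbf t,\mathbf y)}. \tag{4}
$$
Name each particle by the rank of its $T$-coordinate. Let $\pi$ list the names in order of increasing $X$, and let $\tau$ list them in order of increasing $Y$.

Under Lebesgue measure, $(\pi,\tau)$ is uniform on $S_n\times S_n$ and independent of the three unordered sets $\{T_i\}$, $\{X_i\}$, $\{Y_i\}$. The weight (4) equals $q^{\operatorname{inv}(\pi)}r^{\operatorname{inv}(\tau)}$. So under (4), $\pi$ and $\tau$ are independent with laws $\mu_{n,q}$ and $\mu_{n,r}$, and each of the three sets is still distributed as a set of $n$ independent uniform numbers.

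A common subsequence of the two lists is a set of particles that $X$ and $Y$ order in the same way. Therefore
$$
\operatorname{LCS}(\pi,\tau)=L\bigl(\{(X_i,Y_i):i\le n\}\bigr). \tag{5}
$$
We will verify (2) for these particles, with
$$
w(t,x,y)=u_\beta(t,x)\,u_\gamma(t,y).
$$

### 3.1. An identity for $u_\beta$

Put $\psi(s)=\int_0^se^{-\beta v}\,dv$, and define $C_\beta:[0,1]^2\to[0,1]$ by
$$
\psi\bigl(C_\beta(t,x)\bigr)=\frac{\psi(t)\psi(x)}{\psi(1)}. \tag{6}
$$
This function is smooth, with $C_\beta(t,1)=t$ and $C_\beta(1,x)=x$. We claim that
$$
u_\beta(t,x)=\frac{e^{-\beta\,(t+x-2C_\beta(t,x))}}{\psi(1)},\qquad\int_0^1u_\beta(t,x)\,dx=1. \tag{7}
$$
The first identity is a form of the mean-field equation of [11].

Both identities are trivial for $\beta=0$. Otherwise put $a=e^{-\beta t}$, $b=e^{-\beta x}$, $c=e^{-\beta}$ and $d=a+b-ab-c$. Then $\psi(1)=(1-c)/\beta$, and (6) reads $e^{-\beta C_\beta}=d/(1-c)$. The numerator of (1) is $\beta(1-c)/(4\sqrt c)$ and its denominator is $d^2/(4ab\sqrt c)$. So both sides of the first identity equal $\beta(1-c)ab/d^2$. This is the $x$-derivative of $a(1-b)/d$, which equals $0$ at $x=0$ and $1$ at $x=1$. That proves the second identity.

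By (7), $w$ is a smooth positive probability density on $[0,1]^3$. Its $(x,y)$-marginal is $\rho$, which is therefore also smooth and positive.

### 3.2. The limit shape of one permutation

The next lemma is Starr's theorem [11]. We prove it by taking two moments in the usual sequential sampling of $\pi$, which is also the starting point of [3].

**Lemma 4.** *Let $F_n(t,x)=\frac1n\#\{i:T_i\le t,\ X_i\le x\}$. Then $\sup_{t,x}|F_n(t,x)-C_\beta(t,x)|\to0$ in probability. The same holds with $Y$ and $\gamma$ in place of $X$ and $\beta$.*

*Proof.* Put $\sigma(h)=1+q+\dots+q^{h-1}$, with $\sigma(0)=0$. The numbers $\#\{j>k:\pi(j)<\pi(k)\}$, $1\le k\le n$, encode $S_n$ bijectively by $\prod_k\{0,\dots,n-k\}$, and their sum is $\operatorname{inv}(\pi)$. So, given $\pi(1),\dots,\pi(k)$, the value $\pi(k+1)$ is the $j$th smallest unused value with probability $q^{j-1}/\sigma(n-k)$.

Let $H(k,m)=\#\{j\le k:\pi(j)\le m\}$. Fix $m$, and put $D_k=\sigma(m)-\sigma(H(k,m))$. Condition on $\pi(1),\dots,\pi(k)$ and write $h=H(k,m)$. With probability $\sigma(m-h)/\sigma(n-k)$ we have $\pi(k+1)\le m$ and $D_{k+1}=D_k-q^h$. Otherwise $D_{k+1}=D_k$. Since $q^h\sigma(m-h)=D_k$,
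$$
\mathbb E[D_{k+1}\mid\pi(1),\dots,\pi(k)]=\Bigl(1-\frac1{\sigma(n-k)}\Bigr)D_k\qquad(0\le k<n). \tag{8}
$$
Thus $\mathbb ED_k=\lambda_k\sigma(m)$, where $\lambda_k$ does not depend on $m$. Taking $m=n$, for which $H(k,n)=k$, gives $\lambda_k=1-\sigma(k)/\sigma(n)$.

The factor in (8) lies in $[0,1]$, and $|D_{k+1}-D_k|\le\max(1,q^n)=O(1)$. So the law of total variance gives $\operatorname{Var}D_{k+1}\le\operatorname{Var}D_k+O(1)$. We have shown that, uniformly in $k$ and $m$,
$$
\mathbb E\,\sigma(H(k,m))=\frac{\sigma(k)\sigma(m)}{\sigma(n)},\qquad\operatorname{Var}\sigma(H(k,m))=O(n).
$$
Since $n\log q\to-\beta$, we have $\sigma(h)/n=\psi(h/n)+o(1)$ uniformly in $0\le h\le n$. Chebyshev's inequality, (6) and the continuity of $\psi^{-1}$ now give
$$
H(\lfloor nx\rfloor,\lfloor nt\rfloor)/n\to C_\beta(t,x)\quad\text{in probability}.
$$

Finally, $nF_n(t,x)=H(k,m)$ with $k=\#\{i:X_i\le x\}$ and $m=\#\{i:T_i\le t\}$. These counts are binomial, so $k/n\to x$ and $m/n\to t$ in probability. As $H$ is $1$-Lipschitz in each argument, $F_n(t,x)\to C_\beta(t,x)$ in probability. Uniformity follows by using a fine finite grid, because $F_n$ is monotone in each variable and $C_\beta$ is continuous. The proof for $Y$ is identical. ∎

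### 3.3. One particle given the others

**Lemma 5.** *The particles $P_1,\dots,P_n$ satisfy* (2).

*Proof.* By (4), $g_i(t,x,y)$ is proportional to $q^{N_i(t,x)}r^{N_i'(t,y)}$, where
$$
N_i(t,x)=\#\{j\ne i:(T_j-t)(X_j-x)<0\}
$$
and $N_i'$ is defined in the same way from $Y$. Apart from ties, $N_i(t,x)$ counts the $j\ne i$ for which exactly one of $T_j\le t$ and $X_j\le x$ holds. Hence $N_i(t,x)/n$ is within $1/n$ of
$$
F_n(t,1)+F_n(1,x)-2F_n(t,x).
$$
By Lemma 4,
$$
N_i(t,x)\log q\longrightarrow-\beta\bigl(t+x-2C_\beta(t,x)\bigr)
$$
in probability, in $L^\infty$ and uniformly in $i$. By (7), the limit is $\log u_\beta(t,x)$ plus a constant. The same argument applies to $N_i'(t,y)\log r$.

Consequently $g_i$ is proportional to $we^{\eta_i}$, where $\eta_i$ is the sum of the two error terms and $\eta=\max_i\|\eta_i\|\to0$ in probability. Also $\eta$ is bounded by a constant independent of $n$, because $0\le N_i,N_i'\le n$. Since $\int w=1$, the normalizing constant $\int we^{\eta_i}$ lies in $[e^{-\eta},e^\eta]$. So $e^{-2\eta}\le g_i/w\le e^{2\eta}$, and bounded convergence gives
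$$
\mathbb E\Delta_n\le\mathbb E[e^{2\eta}-1]\to0. \qquad ∎
$$

## 4. Proof of Theorem 1

Fix $\varepsilon\in(0,1)$. By Lemmas 3 and 5, the particles satisfy (3) with high probability. Project the three sets in (3) onto the $(x,y)$-plane. The outer sets become i.i.d. samples from $\rho$, of sizes $\lfloor(1-\varepsilon)n\rfloor$ and $\lfloor(1+\varepsilon)n\rfloor$. By (5), a largest chain in the middle set has size $\operatorname{LCS}(\pi,\tau)$. Since $L$ is monotone under inclusion, Theorem 2 shows that with high probability
$$
2\bar J(\rho)\sqrt{1-\varepsilon}-\varepsilon\ \le\ \frac{\operatorname{LCS}(\pi,\tau)}{\sqrt n}\ \le\ 2\bar J(\rho)\sqrt{1+\varepsilon}+\varepsilon .
$$
As $\varepsilon$ is arbitrary, the theorem follows. ∎

**Remark.** Projecting (3) onto the $(t,x)$-plane instead shows that the longest increasing subsequence of $\pi$, divided by $\sqrt n$, tends to $2\bar J(u_\beta)$ in probability. This is the theorem of Mueller and Starr [10] in its variational form.

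## Appendix. Proof of Theorem 2 from the uniform case

This is the rectangle argument of [4] in condensed form. It concerns only independent points.

With high probability, the first $n$ points of an i.i.d. sequence lie between two initial segments whose lengths are Poisson with means $(1\pm\varepsilon)n$ and independent of the sequence. So it suffices to treat a Poisson process of intensity $n\rho$, with $n\to\infty$ through the reals. Let $L_n(R)$ be the size of its largest chain in a closed rectangle $R\subseteq[0,1]^2$, and let $L_n=L_n([0,1]^2)$. Writing $|R|$ for area, put
$$
A^-(R)=\sqrt{|R|\min\nolimits_R\rho},\qquad A^+(R)=\sqrt{|R|\max\nolimits_R\rho}.
$$
On $R$, the process can be coupled to contain a homogeneous Poisson process of intensity $n\min_R\rho$ and to be contained in one of intensity $n\max_R\rho$. The uniform case [9, 13] therefore gives
$$
2A^-(R)-o_{\mathbb P}(1)\le L_n(R)/\sqrt n\le2A^+(R)+o_{\mathbb P}(1), \tag{9}
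$$
where $o_{\mathbb P}(1)$ denotes a term that tends to $0$ in probability.

Fix an integer $K\ge1$, and let $I_i=[(i-1)/K,\,i/K]$ for $1\le i\le K$. Suppose that $R_i\subseteq[0,1]^2$ is a rectangle with base $I_i$ and height $h_i$, and that $\sum_ih_i\le2$. Since $\sqrt\rho$ is Lipschitz, its oscillation on $R_i$ is $O(1/K+h_i)$. Also $|R_i|\le1/K$. Hence
$$
\sum_i\bigl(A^+(R_i)-A^-(R_i)\bigr)=O(K^{-1/2}). \tag{10}
$$
Here and below, the implied constants depend only on $\rho$.

*Lower bound.* Given $\phi\in\Phi$, take $R_i=I_i\times\phi(I_i)$. The Cauchy–Schwarz inequality on each $I_i$ gives $J(\phi)\le\sum_iA^+(R_i)$. Chains in these rectangles concatenate, so $L_n\ge\sum_iL_n(R_i)$. By (9) and (10),
$$
L_n/\sqrt n\ge2J(\phi)-O(K^{-1/2})-o_{\mathbb P}(1).
$$
Now take $J(\phi)$ close to $\bar J(\rho)$ and $K$ large.

*Upper bound.* Consider the finitely many sequences $0=y_0\le y_1\le\dots\le y_K=1$ of multiples of $K^{-2}$. To each sequence attach the rectangles
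$$
R_i=I_i\times\bigl[y_{i-1},\ \min(1,y_i+K^{-2})\bigr],
$$
whose heights sum to at most $2$. Every chain lies in $\bigcup_iR_i$ for one of these sequences. Indeed, for $0<i<K$, take the largest ordinate of a chain point with abscissa at most $i/K$ (or $0$ if there is none), and round it down to a multiple of $K^{-2}$ to get $y_i$.

Given such a sequence, let $\phi$ be the piecewise linear function with $\phi(i/K)=y_i$. Its graph over $I_i$ lies in $R_i$, and
$$
\sqrt{|R_i|}\le\sqrt{(y_i-y_{i-1})/K}+K^{-3/2}=\int_{I_i}\sqrt{\phi'(x)}\,dx+K^{-3/2}.
$$
Therefore $\sum_iA^-(R_i)\le J(\phi)+O(K^{-1/2})$.

Although $\phi$ need not be $C^1$, we still have $J(\phi)\le\bar J(\rho)$. To see this, approximate $\phi'$ in $L^1$ by continuous probability densities on $[0,1]$. Their primitives $\phi_k\in\Phi$ converge uniformly to $\phi$, and $\sqrt{\phi_k'}\to\sqrt{\phi'}$ in $L^2$. So $J(\phi_k)\to J(\phi)$.

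Applying (9) and (10) to each of the finitely many sequences gives
$$
\frac{L_n}{\sqrt n}\le\max_{(y_i)}\sum_i\frac{L_n(R_i)}{\sqrt n}\le2\bar J(\rho)+O(K^{-1/2})+o_{\mathbb P}(1).
$$
Taking $K$ large completes the proof. ∎
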